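# A short proof of the Banakh–Stelmakh theorem on strongly rigid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Stelmakh proved that every second-countable Brown Hausdorff space has an open refinement that is Brown, anticompact and strongly rigid. Their proof rests on Kunen's theorem on Rudin–Keisler incomparable ultrafilters. We give a short, self-contained proof that uses no ultrafilters. We declare certain convergent sequences to be closed, and we choose these sequences by counting. The same argument shows that a first-countable Hausdorff space of size at most continuum has a finer strongly rigid topology exactly when it is connected and has no cut point.

## 1. Introduction

A topological space $X$ is

- *strongly rigid* if every continuous map $X\to X$ is constant or the identity;
- *Brown* if $\overline U\cap\overline V$ is infinite for all nonempty open sets $U,V$;
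- *anticompact* if all its compact subsets are finite;
- *vertex-connected* if $X$ and all the subspaces $X\setminus\{x\}$ are connected.

A topology $\tau'\supseteq\tau$ is an *open refinement* of $\tau$ if, whenever $V\in\tau$, $V'\in\tau'$ and $x\in V\cap V'$, there is $U\in\tau$ with $U\subseteq V\cap V'$ and $\{x\}\cup U\in\tau'$.

**Theorem A** (Banakh–Stelmakh [1, Theorem 1.3]). *Every second-countable Brown Hausdorff space $(X,\tau)$ has an open refinement $\tau'$ such that $X'=(X,\tau')$ is Brown, anticompact and strongly rigid. Moreover, every continuous map $f:C\to X'$ from a vertex-connected subspace $C$ of $X'$ is either constant or the inclusion.*

**Previous work.** Kannan and Rajagopalan [4] constructed a countably infinite strongly rigid Hausdorff space under an assumption on cardinal arithmetic. As reported in [1], Hart [3] observed that a modification of their construction works in ZFC.

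The only proof of Theorem A that I know of is the one in [1]. It attaches to each point a sequence of disjoint open sets and an ultrafilter. To keep the space Brown, it reserves a point for each pair of basic open sets and steers that point's sequence through both sets. Rigidity then comes from Kunen's theorem [5] that there are $\mathfrak c=2^{\aleph_0}$ pairwise Rudin–Keisler incomparable ultrafilters on $\omega$. That theorem is proved by a transfinite construction with independent families.

**What is new.** Section 2 proves all of Theorem A in ZFC from first principles. It simplifies the earlier proof in three ways.

1. Kunen's theorem is neither used nor reproved. We only have to rule out maps defined on sets without isolated points, and such sets leave enough room for a direct counting argument (Lemma 1).
2. The basic open sets of $\tau'$ are the old open sets with finitely many convergent sequences removed. The Brown property and the open refinement property hold whichever sequences are used, so the construction makes no provision for them.
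3. Anticompactness and rigidity both follow from one statement (Lemma 2).

Section 3, which is not needed for Theorem A, gives two by-products. One is the characterization stated in the abstract. The other is a short derivation of the second theorem of [1].

Two general ideas used here are classical. Destroying continuum many unwanted maps one at a time goes back to Sierpiński; see de Groot [2] for its use with rigid spaces. Refining a topology by making nowhere dense sets closed is the idea of Njåstad's $\alpha$-topology [6]; see Rose [7] for its connection with anticompactness.

## 2. Proof of Theorem A

Let $(X,\tau)$ be a first-countable Hausdorff space without isolated points and with $|X|\le\mathfrak c$. The spaces in Theorem A are of this kind. Indeed, an isolated point would violate the Brown property, and each point is determined by the members of a countable base that contain it.

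Closures and other topological terms refer to $\tau$ unless we mention $\tau'$ or $X'$. A subset of $X$ is *crowded* if it has no isolated points as a subspace. Every open set is crowded. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

### 2.1. Rings and threads

For each $x\in X$ fix a base of open neighbourhoods
$$X=U_0(x)\supseteq U_1(x)\supseteq U_2(x)\supseteq\cdots.$$
Call the sets $U_n(x)\setminus U_{n+1}(x)$ the *$x$-rings*. They are pairwise disjoint and cover $X\setminus\{x\}$. An *$x$-thread* is an infinite subset of $X\setminus\{x\}$ with at most one point in each $x$-ring. Thus an $x$-thread is a sequence converging to $x$.

Let $N$ be a finite union of threads, possibly with different limits. Then $\overline N\setminus N$ is finite, and

$$\text{if an open set } O \text{ meets a crowded set } D, \text{ then so does } O\setminus\overline N. \tag{1}$$

Indeed, $D\cap O$ is infinite and accumulates at each of its points, whereas $\overline N$ has only finitely many accumulation points.

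### 2.2. Choosing the sequences

A *test* $t=(x,y,(F_n)_{n\in\omega},g)$ consists of distinct points $x,y\in X$, sets $F_n\subseteq X\setminus\{x\}$ with $|F_n|=2^n$, and a function $g:\bigcup_nF_n\to X\setminus\{y\}$, such that

- each $F_n$ lies in a single $x$-ring, and these rings are distinct for distinct $n$;
- no $y$-ring meets both $g[F_m]$ and $g[F_n]$ when $m\ne n$.

In particular, $\bigcup_nF_n$ converges to $x$, and $g$ maps every $x$-thread contained in $\bigcup_nF_n$ onto a $y$-thread.

For each test we shall make the image of one such thread closed, while keeping $x$ in the closure of the thread itself. The next lemma says that these demands can all be met at once.

**Lemma 1.** *To each test $t=(x,y,(F_n),g)$ one can assign an $x$-thread $S_t\subseteq\bigcup_nF_n$, with image $T_t=g[S_t]$, so that*
$$S_t\setminus(T_{u_1}\cup\dots\cup T_{u_k})\ \text{ is infinite for all tests } t,u_1,\dots,u_k.$$

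*Proof.* There are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ tests. Index them by the ordinals below some cardinal $\kappa\le\mathfrak c$, and choose the threads by recursion. Let $\mathcal N_\alpha$ be the family of finite unions of the sets $T_\beta$ with $\beta<\alpha$, including the empty union. We maintain the condition

$$S_\beta\setminus N\ \text{ is infinite for all }\beta<\alpha\text{ and }N\in\mathcal N_\alpha. \tag{2}$$

It persists at limit stages, since each instance involves only finitely many indices. Suppose it holds at $\alpha<\kappa$, and let $(x,y,(F_n),g)$ be the $\alpha$-th test. There are fewer than $\mathfrak c$ sets $N\in\mathcal N_\alpha$, and fewer than $\mathfrak c$ sets $S_\beta\setminus N$ in (2).

*Protecting the old threads.* Take $\mathfrak c$ infinite sets $A\subseteq\omega$ with pairwise finite intersections. (Identify $\omega$ with the nodes of the infinite binary tree and take the branches.) The sets $g[F_n]$ are finite and disjoint, so the sets $G_A=\bigcup_{n\in A}g[F_n]$ also have pairwise finite intersections. Hence each infinite set $S_\beta\setminus N$ satisfies $S_\beta\setminus N\subseteq^*G_A$ for at most one $A$. We can therefore fix $A$ such that

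$$S_\beta\setminus(N\cup G_A)\ \text{ is infinite for all }\beta<\alpha\text{ and }N\in\mathcal N_\alpha. \tag{3}$$

*Choosing the new thread.* Write $F_n=\{a_s:s\in\{0,1\}^n\}$. Each $\xi\in\{0,1\}^\omega$ gives an $x$-thread
$$S^\xi=\{a_{\xi|n}:n\in A\}.$$
Let $N\in\mathcal N_\alpha$ be a union of $k$ threads. An $x$-thread meets each $F_n$ at most once, and a thread with another limit meets only finitely many $F_n$. So $|N\cap F_n|\le k$ for all large $n$. But $k+1$ distinct sequences $\xi$ select $k+1$ distinct points of $F_n$ for all large $n\in A$. Hence $S^\xi\subseteq^*N$ for at most $k$ values of $\xi$.

Altogether this excludes fewer than $\mathfrak c$ values of $\xi$. So we can choose $S_\alpha=S^\xi$ with $S_\alpha\setminus N$ infinite for every $N\in\mathcal N_\alpha$.

Condition (2) now holds at $\alpha+1$. For $\beta<\alpha$ it follows from (3), since $T_\alpha\subseteq G_A$. For $\beta=\alpha$ it follows from the choice of $S_\alpha$, since the threads $S_\alpha$ and $T_\alpha$ have different limits and so have finite intersection. ∎

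### 2.3. The topology

Let $\mathcal N$ be the family of finite unions of the threads $T_t$, including the empty union. The sets
$$O\setminus N\qquad(O\in\tau,\ N\in\mathcal N)$$
are closed under finite intersections, so they form a base of a Hausdorff topology $\tau'\supseteq\tau$. Put $X'=(X,\tau')$.

**Lemma 2.** *Let $D$ be crowded, let $x\in\overline D$, and let $f:D\cup\{x\}\to X$ satisfy $f(x)\notin\{x\}\cup f[D]$. Then $f$ is not continuous at $x$ when both its domain and its range carry the topology $\tau'$.*

*Proof.* Suppose that it is. Put $y=f(x)$ and note that $x\notin D$. We build a test from $f$.

Given finite sets $F_0,\dots,F_{n-1}\subseteq D$, choose $m$ so large that $U_m(x)$ misses these sets and $U_m(y)$ misses their images. By continuity, $x$ has a basic $\tau'$-neighbourhood $O\setminus N$ with
$$O\subseteq U_m(x)\quad\text{and}\quad f[D\cap(O\setminus N)]\subseteq U_m(y).$$
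By (1) there is a point $d\in D\cap(O\setminus\overline N)$. Since $X$ is Hausdorff, $d$ has an open neighbourhood $W\subseteq O\setminus\overline N$ that misses some $U_j(x)$. The infinite set $D\cap W$ is covered by the first $j$ of the $x$-rings. So we can choose $F_n\subseteq D\cap W$ of size $2^n$ inside a single $x$-ring.

Since $F_n\subseteq U_m(x)$, it shares no $x$-ring with an earlier $F_i$. Since $f[F_n]\subseteq U_m(y)$, it shares no $y$-ring with an earlier $f[F_i]$. Thus $x$, $y$, $(F_n)$ and the restriction of $f$ form a test $t$.

The thread $S_t$ converges to $x$, so by Lemma 1 it meets every basic $\tau'$-neighbourhood of $x$. But $f[S_t]=T_t$ misses the $\tau'$-neighbourhood $X\setminus T_t$ of $y$. This contradicts continuity. ∎

### 2.4. The required properties

**(a) $\tau'$ is an open refinement of $\tau$.** Let $V\in\tau$, $V'\in\tau'$ and $x\in V\cap V'$. Choose a basic set with $x\in O\setminus N\subseteq V\cap V'$, and put $U=O\setminus\overline N\in\tau$. Then $\{x\}\cup U$ is $O\setminus N$ with finitely many points removed, so it belongs to $\tau'$.

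**(b) If $X$ is Brown, so is $X'$.** By (1) with $D=X$, every nonempty $\tau'$-open set contains a nonempty $\tau$-open set. By (1) with $D=U$, every $U\in\tau$ has the same closure in both topologies. The claim follows.

**(c) $X'$ is anticompact.** Suppose that $K\subseteq X'$ is compact and infinite. Since $\tau$ is Hausdorff, $\tau$ and $\tau'$ agree on $K$. So $K$ is first-countable and not discrete, and some sequence of points $y_n\ne y$ converges to a point $y$ in $X'$.

Choose $x\ne y$. Define $f(x)=y$, and let $f$ take the value $y_n$ on the $n$-th $x$-ring. Then $f:X'\to X'$ is continuous at $x$. This contradicts Lemma 2 with $D=X\setminus\{x\}$.

**(d) If $C\subseteq X'$ is vertex-connected, every continuous $f:C\to X'$ is constant or the inclusion.** We may assume that $|C|>1$ and that $y=f(c)\ne c$ for some $c\in C$. The set
$$D=\{z\in C:f(z)\ne y\}$$
is $\tau'$-open in $C$. Being connected, $C$ has no $\tau'$-isolated points. Hence neither has $D$, and so $D$ is crowded.

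If $x\in C\setminus(D\cup\{y\})$, then $f(x)=y\notin\{x\}\cup f[D]$, and Lemma 2 gives $x\notin\overline D$. Thus $D\setminus\{y\}$ is $\tau'$-clopen in the $\tau'$-connected set $C\setminus\{y\}$. It omits $c$, so it is empty. Therefore $D\subseteq\{y\}$. As $D$ is crowded, $D=\emptyset$, and $f$ is constant.

**(e) If $X$ is Brown, $X'$ is strongly rigid.** Let $F\subseteq X$ be finite. If $X'\setminus F$ were the union of two disjoint nonempty $\tau'$-open sets, their $\tau'$-closures would meet only inside $F$, contrary to (b). So every cofinite subspace of $X'$ is connected, and (d) applies to $C=X'$.

This proves Theorem A. ∎

## 3. Two by-products

### 3.1. Which spaces have a finer strongly rigid topology

Parts (a), (c) and (d) used neither the Brown property nor a countable base. One more observation gives the following.

**Theorem B.** *Let $X$ be a first-countable Hausdorff space without isolated points and with $|X|\le\mathfrak c$. Then $X$ has an anticompact open refinement $X'$ that satisfies (d) and has exactly the same connected subsets as $X$.*

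*Proof.* It remains to show that a $\tau$-connected set $C$ with $|C|>1$ is $\tau'$-connected. Such a set is crowded. Suppose that $C$ is the disjoint union of relatively $\tau'$-open sets $C_1$ and $C_2$. Take any basic sets with $C\cap(O_i\setminus N_i)\subseteq C_i$ for $i=1,2$. Then $C\cap O_1\cap O_2\subseteq N_1\cup N_2$, so $C\cap O_1\cap O_2=\emptyset$ by (1). Hence the union of all such sets $C\cap O_1$ and the union of all such sets $C\cap O_2$ are disjoint. They are relatively $\tau$-open and contain $C_1$ and $C_2$ respectively. So $C_1$ or $C_2$ is empty. ∎

**Corollary.** *A first-countable Hausdorff space $X$ with $1<|X|\le\mathfrak c$ has a finer strongly rigid topology if and only if it is vertex-connected.*

*Proof.* If $X$ is vertex-connected, so is the space $X'$ of Theorem B, and (d) applies.

Conversely, a strongly rigid Hausdorff space is vertex-connected. If it split into two nonempty open sets, we could map each of them to a point of the other. If the complement of a point $p$ split in this way, we could collapse one part to $p$ and fix everything else. Finally, vertex-connectedness passes to coarser topologies. ∎

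### 3.2. The second theorem of Banakh and Stelmakh

A space $Y$ is *semi-Hausdorff* if for all distinct $u,v\in Y$ some regular open set contains $u$ but not $v$. It is *$k_2$-metrizable* if there is a continuous bijection $i:M\to Y$ from a metrizable space such that preimages of compact sets are compact, and $i^{-1}\circ h$ is continuous for every continuous map $h$ from a compact Hausdorff space to $Y$.

**Theorem C** ([1, Theorem 1.5]). *There is a countable, strongly rigid, $k_2$-metrizable, semi-Hausdorff Brown space with a non-closed compact metrizable subset.*

*Proof.* As in [1], we double a point. Let $X$ be a countably infinite, second-countable Brown Hausdorff space, such as the Golomb space (the positive integers, with the progressions $\{k+ln:n\ge0\}$, $\gcd(k,l)=1$, as a base). Let $X'$ be as in Section 2. Fix $p\in X$ and let $Z$ be the subspace $X'\setminus\{p\}$.

By the Hausdorff property, we can recursively choose disjoint nonempty $\tau$-open sets $V_n\subseteq U_n(p)$ with $p\notin\overline{V_n}$. Put $P_j=\bigcup_nV_{3n+j}$ for $j=0,1,2$. By (1), every $\tau'$-neighbourhood of $p$ meets each $P_j$.

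Let $Y=Z\cup\{a,b\}$, where $Z$ is an open subspace and the two new points have the basic neighbourhoods
$$\{a\}\cup\big(U_n(p)\cap(P_0\cup P_1)\big)\quad(n\in\omega),\qquad \{b\}\cup\big(W\cap(P_0\cup P_2)\big)\quad(p\in W\in\tau').$$
The subspace $Z$ is dense and Brown, so $Y$ is Brown. The map $r:Y\to(X,\tau)$ that fixes $Z$ pointwise and sends $a,b$ to $p$ is continuous. Its restriction to $Y\setminus\{a\}$ is a continuous injection into $X'$, so $Y\setminus\{a\}$ is anticompact.

*Semi-Hausdorff.* For distinct $u,v$ there is an open $G\subseteq Y$ whose closure in $Y$ contains $v$ but not $u$. If $\{u,v\}=\{a,b\}$, take $P_1$ or $P_2$. Otherwise use $r$ and the Hausdorff property of $X$. The complement of this closure is the required regular open set. In particular, $Y$ is $T_1$.

*A non-closed compact set.* Each $V_n$ is infinite, lies in $U_n(p)$, and meets only finitely many $p$-rings. So $P_0$ has infinite intersection with infinitely many $p$-rings. Hence there is a test $t$ with $x=p$ and all $F_n\subseteq P_0$: take any $y\ne p$, and let $g$ send $F_n$ to the $n$-th point of a $y$-thread. In $Y$ the sequence $S_t$ converges to $a$. So $S_t\cup\{a\}$ is compact, and $r$ maps it homeomorphically onto the metrizable space $S_t\cup\{p\}$. By Lemma 1, its closure in $Y$ contains $b$.

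*$k_2$-metrizable.* Let $M$ be $Y$ with every point except $a$ made isolated. This is a first-countable Hausdorff space with one non-isolated point, so it is metrizable. A compact subset of $Y$ is finite if it omits $a$, and in any case has only finitely many points outside each open neighbourhood of $a$. So it is compact in $M$.

Now let $h:H\to Y$ be continuous, with $H$ compact Hausdorff. Each point outside $h^{-1}(a)$ has a compact neighbourhood missing $h^{-1}(a)$. The image of this neighbourhood is finite, so $h$ is constant near the point. Since $a$ has the same neighbourhoods in $M$ as in $Y$, the map $h:H\to M$ is continuous.

*Strongly rigid.* Let $f:Y\to Y$ be continuous. The cofinite subsets of $Z$ are dense in $Y$, and they are connected by the proof of (e).

Suppose first that $y=f(c)\in Z\setminus\{c\}$ for some $c\in Z$. The sets $G=Z\cap f^{-1}[Z]$ and $D=G\setminus f^{-1}(y)$ are $\tau'$-open. Since $X'$ has no isolated points, $D$ is crowded. By Lemma 2,
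$$\{z\in Z\setminus\{y\}:f(z)=y\}=G\setminus(\overline D\cup\{y\}).$$
This set is therefore clopen in $Z\setminus\{y\}$, and it contains $c$. So $f$ is constant on $Z\setminus\{y\}$, and by density on $Y$.

Otherwise $f(z)\in\{a,b,z\}$ for every $z\in Z$. Then $Z$ is partitioned into the three relatively closed sets on which $f=a$, $f=b$ and $r\circ f=r$. By connectedness, one of them is $Z$. In the first two cases $f$ is constant. In the third, $f$ fixes $Z$ pointwise and $r\circ f=r$ on $Y$ by density, so $f$ maps $\{a,b\}$ into itself. Of these two points, only $a$ lies in the closure of $P_1$ in $Y$, and only $b$ lies in that of $P_2$. Hence $f(a)=a$ and $f(b)=b$. ∎

## References

[1] T. Banakh and Y. Stelmakh, *Examples of strongly rigid countable (semi)Hausdorff spaces*, Topology Proceedings; arXiv:2211.12579. Theorem numbers refer to the arXiv version.

[2] J. de Groot, *Groups represented by homeomorphism groups I*, Math. Ann. 138 (1959), 80–102.

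[3] K. P. Hart, answer on MathOverflow (2022), https://mathoverflow.net/a/434266.

[4] V. Kannan and M. Rajagopalan, *Constructions and applications of rigid spaces, I*, Adv. Math. 29 (1978), 89–130.

[5] K. Kunen, *Ultrafilters and independent sets*, Trans. Amer. Math. Soc. 172 (1972), 299–306.

[6] O. Njåstad, *On some classes of nearly open sets*, Pacific J. Math. 15 (1965), 961–970.

[7] D. A. Rose, *Properties of α-expansions of topologies*, Internat. J. Math. Math. Sci. 14 (1991), 203–204.
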